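# Linear degree bounds for torus quotients of quiver flag varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study rings of quiver semi-invariants along a ray, for weights that are positive at every vertex of dimension at least two. We prove that multiplication is surjective above an explicit threshold, which is linear in the dimensions at a single vertex and its incoming arrows. Strictly semistable representations and oriented cycles are allowed. As a consequence, the coordinate ring of a diagonal torus quotient of any product of flag varieties of $\mathrm{GL}_n$ is generated in degree at most $4n-7$, independently of the polarization and of the number of factors. We show that the linear order of this bound is optimal.

## 1 Introduction

A projective GIT quotient comes with a graded ring of invariants, and a basic problem is to bound the degrees of its generators. The model result is Kempe's theorem [Ke] that the invariants of ordered points on a line are generated in the lowest degree. For most other quotients the known bounds grow at least as fast as the dimension of the quotient.

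An instructive case is that of the weight rings $\bigoplus_k V_{k\lambda}[k\mu]$ of $\mathrm{GL}_n$, the coordinate rings of torus quotients of flag varieties. Howard and McAllister [HM] proved that they are generated in degree less than their Krull dimension, which can be quadratic in $n$. They left open whether this can be improved, and showed that the Gelfand–Tsetlin degeneration does not help, since it can require generators of exponential degree. For a product of flag varieties the Krull dimension also grows with the number of factors.

All these quotients are moduli spaces of quiver representations in the sense of King [Ki]. For acyclic quivers, Derksen and Makam [DM] gave polynomial degree bounds that grow with the size of the whole quiver. At the other extreme, if every vertex has dimension one, the ring is generated in degree one because flow polytopes are normal; see [DJ]. In this paper we treat a class that contains both the toric case and the quiver flag varieties of [Cr], and we obtain a bound that is local on the quiver.

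**Main results.** We work over $\mathbb C$. Let $Q$ be a finite quiver, let $d$ be a dimension vector with positive entries, and let $\theta\in\mathbb Z^{Q_0}$ satisfy $\sum_v\theta_vd_v=0$. Let $R_k$ be the space of semi-invariants of weight $k\theta$, with the sign convention of Section 2.1, and put $R=\bigoplus_{k\ge0}R_k$. For a vertex $v$ set
$$n_v=\sum_{u\to v}d_u,\qquad N_v=\max(2d_v-1,\;n_v-1),$$
where the sum is over all arrows ending at $v$.

**Theorem A.** *Let $b\geq 1$ be an integer such that $b\theta_v\ge N_v$ at every vertex with $d_v\ge2$. Then the multiplication map*
$$R_a\otimes R_b\longrightarrow R_{a+b}$$
*is surjective for all $a\ge b$. In particular, as algebras over $R_0$, the ring $R$ is generated in degree at most $2b-1$, and $\bigoplus_kR_{kb}$ is generated by $R_b$.*

There is no condition at the vertices of dimension one. For acyclic $Q$, the theorem gives a projectively normal embedding of the moduli space $\operatorname{Proj}R$ by $R_b$. Since taking invariants is exact, the surjectivity and generation statements pass to every invariant closed subscheme of the representation space, for instance to quivers with relations.

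For the main application, fix a decomposition $\mathbb C^n=W_1\oplus\dots\oplus W_m$ with $n\ge2$, and let $T$ be the torus acting by a scalar on each summand. The case $m=n$ is the maximal torus. Given partitions $\lambda^1,\dots,\lambda^l$ with fewer than $n$ parts and a character $\mu$ of $T$, consider the ring of weight spaces
$$R(\lambda^1,\dots,\lambda^l;\mu)=\bigoplus_{k\ge0}\big(V_{k\lambda^1}\otimes\dots\otimes V_{k\lambda^l}\big)[k\mu]$$
with the Cartan product.

**Theorem B.**

1. *Every ring $R(\lambda^1,\dots,\lambda^l;\mu)$ is generated in degree at most $4n-7$. Its $b$-th Veronese subring is generated in degree one for all $b\ge2n-3$.*
2. *For $n=2r\geq 4$ and the maximal torus, the ring $R(2\omega_r;(1,\dots,1))$ needs a generator of degree greater than $(r-1)/4$.*

Thus the optimal uniform bound has order $n$. We do not determine the optimal constant. The method also gives nothing when $\theta$ is negative at a vertex of dimension at least two, as happens for matrix semi-invariants.

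**The method and its precedents.** Multiplication is restriction to the diagonal. We regard the diagonal as the open locus of isomorphisms in the space of all morphisms between two representations. The obstructions to surjectivity then lie in local cohomology along the loci where the morphism has given ranks.

On each such locus, a Koszul complex lowers the cohomological degree and the unipotent radical of a stabilizer raises it. Two central characters determine the first effect, and Kostant's theorem describes the second. The main point is Proposition 4.3, which shows that the second effect never exceeds the first. It applies whatever the weight of the kernel of the morphism, so strictly semistable representations need no separate treatment.

Several ingredients have a history. Diagonals of moduli spaces were described through $\operatorname{Hom}$-complexes by Ellingsrud–Strømme [ES] and King–Walter [KW]. Enlarging a general linear group to a space of linear maps is the basis of the kernels in [B+]. Weight estimates for local cohomology go back to Van den Bergh [VdB] and Teleman [Te]. For the lower bound we combine determinantal semi-invariants, as in [SV], with the Amitsur–Levitzki identity.

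**Structure of the paper.** Section 2 fixes conventions and states the representation theory that we use. Section 3 introduces the space of morphisms and reduces Theorem A to a statement about Lie algebra cohomology, which is proved in Section 4. Theorem B is proved in Section 5.

## 2 Background on semi-invariants

### 2.1 Quiver representations

For a tuple of vector spaces $E=(E_v)_{v\in Q_0}$ we write $E_v^{\rm in}=\bigoplus_{u\to v}E_u$, and similarly for tuples of linear maps. Fix spaces $V_v$ of dimension $d_v$. The group $G=\prod_v\mathrm{GL}(V_v)$ acts on
$$\operatorname{Rep}(V)=\bigoplus_v\operatorname{Hom}(V_v^{\rm in},V_v),$$
and we define
$$R_k=\Big(\mathcal O(\operatorname{Rep}(V))\otimes\bigotimes_v(\det V_v)^{k\theta_v}\Big)^G .$$

### 2.2 Representations of general linear groups

For a weakly decreasing sequence of integers $\alpha$, we write $S_\alpha E$ for the corresponding irreducible representation of $\mathrm{GL}(E)$, and $|\alpha|$ for the sum of the entries. We use the Cauchy formulas
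$$\operatorname{Sym}(E\otimes F)=\bigoplus_\lambda S_\lambda E\otimes S_\lambda F,\qquad \Lambda(E\otimes F)=\bigoplus_\lambda S_\lambda E\otimes S_{\lambda^{\mathsf T}}F,$$
where $\lambda$ runs over partitions. We also need two standard results.

**Weyl's inequality** (see [Fu]). *If $\dim E=r$ and $S_\nu E$ occurs in $S_\alpha E\otimes S_\varepsilon E$, then*
$$\nu_r\le\alpha_{r+1-p}+\varepsilon_p\qquad(1\le p\le r).\tag{1}$$

**Kostant's theorem** [Ko, Theorem 5.14]. *Let $E_1\subset E$ have dimension $r$, let $E_2=E/E_1$ have dimension $s$, and let $\mathfrak u=\operatorname{Hom}(E_2,E_1)\subset\mathfrak{gl}(E)$. Then*
$$H^*(\mathfrak u,S_\lambda E)=\bigoplus S_\alpha E_1\otimes S_\beta E_2 .$$
*The sum is over the weakly decreasing $\alpha,\beta$ for which*
$$(\alpha_1-1,\dots,\alpha_r-r,\ \beta_1-r-1,\dots,\beta_s-r-s)$$
*is a permutation of $(\lambda_1-1,\dots,\lambda_{r+s}-r-s)$. The summand indexed by $(\alpha,\beta)$ lies in degree*
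$$\#\{(p,q):\alpha_p-p<\beta_q-r-q\}.$$

In this situation $|\alpha|+|\beta|=|\lambda|$. If $\lambda$ is a partition, all entries of the permuted sequence are at least $-r-s$, so $\beta$ has nonnegative entries.

## 3 The space of morphisms

In this section $a,b\geq 1$ are arbitrary.

### 3.1 Multiplication as a restriction map

Let $V'$ be a second copy of $V$, with group $G'$, and put $\mathbf G=G\times G'$. Consider the affine space
$$X=\operatorname{Rep}(V)\times\operatorname{Rep}(V')\times\bigoplus_v\operatorname{Hom}(V_v,V'_v)$$
and the equivariant map
$$\varphi\colon X\to\bigoplus_v\operatorname{Hom}(V_v^{\rm in},V_v'),\qquad \varphi(x,x',h)_v=h_vx_v-x_v'h_v^{\rm in}.$$
Its zeros are the triples in which $h$ is a morphism from $x$ to $x'$. Let $\mathcal K$ be the Koszul complex of $\varphi$, placed in degrees $\le0$ and tensored with the character
$$\chi=\bigotimes_v(\det V_v)^{a\theta_v}\otimes(\det V'_v)^{b\theta_v}.$$
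We do not claim that $\mathcal K$ is a resolution. Let $X^\circ\subset X$ be the open set on which all $h_v$ are invertible.

**Lemma 3.1.** *If $\mathbb H^0(X,\mathcal K)^{\mathbf G}\to\mathbb H^0(X^\circ,\mathcal K)^{\mathbf G}$ is surjective, then so is $R_a\otimes R_b\to R_{a+b}$.*

*Proof.* Both $X$ and $X^\circ$ are affine, so in each case $\mathbb H^0$ is the coordinate ring of the zero scheme of $\varphi$, tensored with $\chi$.

The source is therefore a quotient of $(\mathcal O(X)\otimes\chi)^{\mathbf G}$. The scalars in $G'$ act trivially on $x$, $x'$ and $\chi$, and they scale $h$. Hence invariants do not involve $h$, and $(\mathcal O(X)\otimes\chi)^{\mathbf G}=R_a\otimes R_b$.

On $X^\circ$ the equation $\varphi=0$ determines $x'$ from $x$ and $h$, and $G'$ acts simply transitively on the possible $h$. Setting $h=\mathrm{id}$ identifies the target with $R_{a+b}$, and the resulting map with multiplication. ∎

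### 3.2 The rank strata

For $0\le s\le d$ let $X_s\subset X$ be the smooth locally closed subvariety on which $\dim\ker h_v=s_v$ for all $v$. Thus $X_0=X^\circ$. Fix $s$ and one tuple $h$ with these ranks, and put
$$K_v=\ker h_v,\qquad I_v=V_v/K_v=\operatorname{im}h_v,\qquad C_v=V'_v/I_v .$$
Both $K_v$ and $C_v$ have dimension $s_v$. We have
$$X_s=\mathbf G\times^P\big(\operatorname{Rep}(V)\times\operatorname{Rep}(V')\big),$$
where $P$ is the stabilizer of $h$. After choosing splittings of $V_v$ and $V'_v$, it has Levi factor
$$L=\prod_v\mathrm{GL}(K_v)\times\mathrm{GL}(I_v)\times\mathrm{GL}(C_v),$$
and its unipotent radical has the abelian Lie algebra
$$\mathfrak n=\bigoplus_v(\mathfrak u_v\oplus\mathfrak u_v'),\qquad\mathfrak u_v=\operatorname{Hom}(I_v,K_v),\quad\mathfrak u'_v=\operatorname{Hom}(C_v,I_v).$$
The normal bundle of $X_s$ is induced by the $P$-module
$$\mathsf N=\bigoplus_vK_v^*\otimes C_v,\qquad c:=\dim\mathsf N=\sum_vs_v^2 .$$

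The map $\varphi_h=\varphi(\cdot,\cdot,h)$ is linear. Its image consists of the maps sending each $K_v^{\rm in}$ into $I_v$. So the dual of its cokernel is
$$\mathsf E=\bigoplus_vK_v^{\rm in}\otimes C_v^* .$$
Note that $\mathfrak n$ acts trivially on $\mathsf N$, $\mathsf E$ and $\chi$.

**Lemma 3.2.** *Each homogeneous component of $\mathcal O(\ker\varphi_h)$ has a finite $P$-stable filtration, such that the total associated graded module is*
$$\mathsf A=\bigotimes_v\operatorname{Sym}(K_v^{\rm in}\otimes K_v^*)\otimes\operatorname{Sym}(I_v^{\rm in}\otimes V_v^*)\otimes\operatorname{Sym}(C_v^{\rm in}\otimes V_v'^*).$$
*Here $\mathfrak u_v$ acts only on $V_v^*$, and $\mathfrak u'_v$ acts only on $V_v'^*$.*

*Proof.* A pair $(x,x')$ lies in $\ker\varphi_h$ exactly when $x$ preserves $K$, $x'$ preserves $I$, and the two induced representations on $I$ agree. With our splittings, such a pair amounts to arbitrary maps
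$$z_v\colon K_v^{\rm in}\to K_v,\qquad y_v\colon I_v^{\rm in}\to V_v,\qquad y'_v\colon C_v^{\rm in}\to V'_v .$$
The element $(1+u,1+u')$ of the unipotent radical fixes $z_v$ and acts by
$$y_v\mapsto(1+u_v)y_v-z_vu_v^{\rm in},\qquad y'_v\mapsto(1+u'_v)y'_v-h_vy_v(u')_v^{\rm in}.$$
Give the coordinates of $z$, $y$, $y'$ the weights $2$, $1$, $0$. The spans of the monomials of weight at least a given integer are $P$-stable. In the associated graded module the last term of each formula disappears. ∎

### 3.3 Local cohomology

For $i,j,k\ge0$ define
$$\mathsf H_s^{i,j,k}=\big(H^i(\mathfrak n,\mathsf A)\otimes\Lambda^j\mathsf E\otimes\operatorname{Sym}^k\mathsf N\otimes\det\mathsf N\otimes\chi\big)^L .$$

**Proposition 3.3.** *Suppose that for every $s$ we have $\mathsf H_s^{i,j,k}=0$ whenever $c+i-j>0$. Then $R_a\otimes R_b\to R_{a+b}$ is surjective.*

*Proof.* Starting from $X^\circ$, add the strata one at a time in order of increasing codimension. At each step we have an invariant open set $U$ in which the new stratum $S=X_s$ is closed. Taking invariants is exact, so we obtain an exact sequence
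$$\mathbb H^0(U,\mathcal K)^{\mathbf G}\to\mathbb H^0(U\setminus S,\mathcal K)^{\mathbf G}\to\mathbb H^1_S(U,\mathcal K)^{\mathbf G}.$$
By Lemma 3.1 it is enough to show that the last group vanishes.

As $S$ is smooth of codimension $c$, the only nonzero local cohomology sheaf of $\mathcal O_U$ along $S$ is $\mathcal H^c_S(\mathcal O_U)$. The annihilators of the powers of the ideal of $S$ form an exhaustive filtration of this sheaf. Its quotients are the bundles induced by $\operatorname{Sym}^k\mathsf N\otimes\det\mathsf N$.

The complex $\mathcal K$ is bounded and consists of vector bundles, and cohomology commutes with direct limits. It therefore suffices to show, for each $k$, that
$$\mathbb H^{1-c}\big(S,\ \mathcal K|_S\otimes\operatorname{Sym}^k\mathsf N\otimes\det\mathsf N\big)^{\mathbf G}=0 .$$

The projection $S\to\mathbf G/P$ is affine. So this group is the rational $P$-hypercohomology of the Koszul complex of $\varphi_h$, tensored with $\operatorname{Sym}^k\mathsf N\otimes\det\mathsf N\otimes\chi$. Since $\varphi_h$ is linear, its Koszul complex has cohomology $\mathcal O(\ker\varphi_h)\otimes\Lambda^j\mathsf E$ in degree $-j$.

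For a rational $P$-module $M$ we have $H^i(P,M)=H^i(\mathfrak n,M)^L$. By the hypercohomology spectral sequence and Lemma 3.2, our group vanishes as soon as $\mathsf H_s^{i,j,k}=0$ for all $i,j$ with $i-j=1-c$. This holds by assumption. ∎

## 4 Vanishing results

We now assume the hypotheses of Theorem A, so that $a\ge b$ and $b\theta_v\ge N_v$ whenever $d_v\ge2$. Fix a stratum $X_s$.

### 4.1 Decomposing the cohomology

The Cauchy formula gives
$$\operatorname{Sym}(I_v^{\rm in}\otimes V_v^*)=\bigoplus_\lambda S_\lambda I_v^{\rm in}\otimes S_\lambda V_v^*,\qquad\operatorname{Sym}(C_v^{\rm in}\otimes V_v'^*)=\bigoplus_\mu S_\mu C_v^{\rm in}\otimes S_\mu V_v'^* .$$
Apply Kostant's theorem to $I_v^*\subset V_v^*$ and to $C_v^*\subset V_v'^*$. By the Künneth formula, $H^*(\mathfrak n,\mathsf A)$ is a direct sum of $L$-modules
$$\bigotimes_v\operatorname{Sym}(K_v^{\rm in}\otimes K_v^*)\otimes\big(S_{\lambda^v}I_v^{\rm in}\otimes S_{\alpha^v}I_v^*\otimes S_{\beta^v}K_v^*\big)\otimes\big(S_{\mu^v}C_v^{\rm in}\otimes S_{\gamma^v}C_v^*\otimes S_{\varepsilon^v}I_v^*\big).\tag{2}$$
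Here $\lambda^v,\mu^v,\beta^v,\varepsilon^v$ are partitions and $|\mu^v|=|\gamma^v|+|\varepsilon^v|$.

Put $r_v=d_v-s_v$. The summand (2) lies in degree $i=\sum_v(i_v+i_v')$, where
$$i_v=\#\{(p,q):\alpha^v_p-p<\beta^v_q-r_v-q\},\qquad i'_v=\#\{(p,q):\gamma^v_q-q<\varepsilon^v_p-s_v-p\},$$
with $1\le p\le r_v$ and $1\le q\le s_v$.

For the rest of the section, fix a summand (2) that makes a nonzero contribution to $\mathsf H_s^{i,j,k}$. Set
$$w_v=\frac{b\,|\beta^v|+a\,|\varepsilon^v|}{a+b}\ \ge0 .$$
We will use that, as a character of $L$,
$$\chi=\bigotimes_v(\det K_v)^{a\theta_v}\otimes(\det I_v)^{(a+b)\theta_v}\otimes(\det C_v)^{b\theta_v}.$$

### 4.2 Constraints from invariance

**Lemma 4.1.** *We have $j=c+k+\sum_vw_v$.*

*Proof.* Put $\delta=\sum_v\theta_vs_v$. The one-parameter subgroup of $L$ that scales all $K_v$ simultaneously must act with weight zero. This gives
$$a\delta+j-c-k-\sum_v|\beta^v|=0 .$$
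The subgroup that scales all $C_v$ must also act with weight zero. Since $|\mu^v|-|\gamma^v|=|\varepsilon^v|$, this gives
$$b\delta-j+c+k+\sum_v|\varepsilon^v|=0 .$$
Now eliminate $\delta$. ∎

**Lemma 4.2.** *For every vertex $v$, and all $1\le p\le r_v$ and $1\le q\le s_v$, we have*
$$\alpha^v_{r_v+1-p}+\varepsilon^v_p\ge(a+b)\theta_v,\tag{3}$$
$$\gamma^v_q\ge b\theta_v+s_v-n_v.\tag{4}$$

*Proof.* Consider the action of $\mathrm{GL}(I_v)$. Apart from $S_{\alpha^v}I_v^*$, $S_{\varepsilon^v}I_v^*$ and $(\det I_v)^{(a+b)\theta_v}$, all factors are polynomial representations. The existence of an invariant thus forces $S_{\alpha^v}I_v\otimes S_{\varepsilon^v}I_v$ to contain some $S_\nu I_v$ with all entries of $\nu$ at least $(a+b)\theta_v$. Inequality (1) gives (3).

Next consider $\mathrm{GL}(C_v)$. By the exterior Cauchy formula, the constituents of $\Lambda^j\mathsf E$ have the form $S_\kappa C_v^*$ with $\kappa_1\le\dim K_v^{\rm in}\le n_v$. The factor $\det\mathsf N\otimes\chi$ contributes $(\det C_v)^{b\theta_v+s_v}$. All remaining factors except $S_{\gamma^v}C_v^*$ are polynomial.

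Hence some $S_{\gamma^v}C_v\otimes S_\kappa C_v$ contains an $S_\nu C_v$ with all entries of $\nu$ at least $b\theta_v+s_v$. By (1) we get $\gamma^v_{s_v}+\kappa_1\ge b\theta_v+s_v$, which gives (4). ∎

### 4.3 The estimate at a vertex

**Proposition 4.3.** *For every vertex $v$ we have $i_v+i'_v\le w_v$.*

*Proof.* We drop $v$ from the notation, except in $i_v$, $i'_v$ and $w_v$. If $r=0$ or $s=0$, then $i_v=i'_v=0$. So assume $r,s\ge1$. Then $d\ge2$, and the hypothesis gives
$$b\theta\ge n-1,\qquad b\theta\ge2d-1\ge r+2s .$$
Put
$$B_q=\frac{b\beta_q}{a+b},\qquad A_p=\frac{a\varepsilon_p}{a+b},$$
so that $w_v=\sum_qB_q+\sum_pA_p$. We assign each pair counted by $i_v$ or $i'_v$ to one of these nonnegative terms, in such a way that no term receives more pairs than its value.

*Pairs counted by $i'_v$.* We assign $(p,q)$ to $A_p$. By (4) we have $\gamma_q\ge s-1$, so such a pair satisfies
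$$q>2s+p-1-\varepsilon_p\ge2s-\varepsilon_p .$$
For fixed $p$, the number of these pairs is therefore at most
$$\min\big(s,\max(0,\varepsilon_p-s)\big)\le\varepsilon_p/2\le A_p,$$
where the last step uses $a\ge b$.

*Pairs counted by $i_v$.* Write such a pair as $(r+1-p,q)$. It satisfies $\beta_q>\alpha_{r+1-p}$, so (3) gives $\beta_q+\varepsilon_p>(a+b)\theta$.

We claim that $B_q\ge r$ or $A_p\ge2s$. If both failed, then
$$\beta_q+\varepsilon_p<(a+b)\Big(\frac rb+\frac{2s}a\Big)\le(a+b)\frac{r+2s}{b}\le(a+b)\theta,$$
a contradiction. We assign the pair to $B_q$ if $B_q\ge r$, and to $A_p$ otherwise.

A term $B_q$ receives at most $r$ pairs, and receives none unless $B_q\ge r$. A term $A_p\ge2s$ receives at most $s$ pairs of each kind. A term $A_p<2s$ receives only pairs counted by $i_v'$, and we saw that there are at most $A_p$ of those. ∎

*Proof of Theorem A.* If $\mathsf H_s^{i,j,k}\ne0$, then Lemma 4.1 and Proposition 4.3 give
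$$c+i-j=\sum_v(i_v+i'_v-w_v)-k\le0 .$$
By Proposition 3.3, the map $R_a\otimes R_b\to R_{a+b}$ is surjective. In other words $R_t=R_{t-b}R_b$ for all $t\ge2b$, which implies both statements on generators. ∎

## 5 Torus quotients of products of flag varieties

### 5.1 The upper bound

*Proof of Theorem B(1).* Write a nonzero partition with fewer than $n$ parts as $\lambda=\sum_{j=1}^tm_j\omega_{d_j}$, with $n>d_1>\dots>d_t\ge1$ and all $m_j\geq 1$. Consider the space of chains of linear maps
$$\mathbb C^n\to V_1\to\dots\to V_t,\qquad\dim V_j=d_j,$$
and give $V_j$ the weight $m_j$. Apply the Cauchy formula successively, starting at $V_t$. It shows that the semi-invariants of $\prod_j\mathrm{GL}(V_j)$ of weight $(km_j)_j$ form the irreducible representation $V_{k\lambda}=S_{k\lambda}\mathbb C^n$. Their multiplication is nonzero and equivariant, hence is the Cartan product.

Now form a quiver with one such chain $V_1\to\dots\to V_t$ for each nonzero partition among $\lambda^1,\dots,\lambda^l$. Add $m$ vertices of dimension one, with weights $-\mu_1,\dots,-\mu_m$. Draw $\dim W_p$ arrows from the $p$-th of these vertices to the first vertex of each chain. The ring $R$ of this quiver is $R(\lambda^1,\dots,\lambda^l;\mu)$.

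If $\sum_v\theta_vd_v\ne0$, this ring is $\mathbb C$ and there is nothing to prove. Otherwise, every vertex with $d_v\ge2$ satisfies $\theta_v\ge1$, $d_v\le n-1$ and $n_v\le n$, so that $N_v\le2n-3$. Theorem A therefore applies for every $b\ge2n-3$. ∎

**Remark 5.1.** The same proof shows that $R(\lambda^1,\dots,\lambda^l;\mu)$ is generated in degree one, for every $\mu$, as soon as all nonzero coefficients of the partitions in the basis of fundamental weights are at least $2n-3$.

### 5.2 The lower bound

In this subsection $r\ge2$ and $R=R(2\omega_r;(1,\dots,1))$. By the description above, $R_k$ consists of the $\mathrm{SL}_r$-invariant polynomials in vectors $x_1,\dots,x_{2r}\in\mathbb C^r$ that have degree $k$ in each vector.

For $f\in R$, let $\bar f$ be the polynomial in the variables $z_{ij}$, $i\ne j$, obtained by substituting
$$x_i=e_i,\qquad x_{r+j}=e_j+\sum_{i\ne j}z_{ij}e_i\qquad(1\le i,j\le r).$$
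For a permutation $\sigma$ of $\{2,\dots,r\}$ put $z_\sigma=z_{1\sigma(2)}z_{\sigma(2)\sigma(3)}\cdots z_{\sigma(r)1}$. Define a linear form on $R$ by
$$\psi(f)=\sum_\sigma\operatorname{sgn}(\sigma)\cdot\big(\text{coefficient of }z_\sigma\text{ in }\bar f\big).$$

**Lemma 5.2.** *The form $\psi$ is nonzero, and $\psi(fg)=\psi(f)\bar g(0)+\bar f(0)\psi(g)$.*

*Proof.* Let $f\in R_k$. Apply $\operatorname{diag}(c_1,\dots,c_r)$ to all the vectors, and then divide $x_i$ and $x_{r+i}$ by $c_i$. This leaves the value of $f$ unchanged, so $\bar f$ is invariant under $z_{ij}\mapsto c_iz_{ij}c_j^{-1}$. The only invariant monomials dividing $z_\sigma$ are $1$ and $z_\sigma$, and the product rule follows.

Write brackets for determinants, and read the index $i+1$ modulo $r$. The invariant
$$[x_{r+1},\dots,x_{2r}]^{r-2}\prod_{i=1}^r[x_1,\dots,x_{i-1},x_{r+(i+1)},x_{i+1},\dots,x_r],$$
where the $i$-th factor is $[x_1,\dots,x_r]$ with $x_i$ replaced, lies in $R_{r-1}$. After the substitution its lowest term is $z_{12}z_{23}\cdots z_{r1}$. Hence $\psi$ takes the value $1$ on it. ∎

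**Lemma 5.3.** *The form $\psi$ vanishes on $R_k$ if $4k\le r-1$.*

*Proof.* We may assume $k\ge1$. For linear maps $t_1,\dots,t_{2r}\colon\mathbb C^k\to\mathbb C^{2k}$, consider the determinant of size $2kr$
$$f_t=\det\big(x_1\otimes t_1\mid\dots\mid x_{2r}\otimes t_{2r}\big)\in R_k .$$
By the first fundamental theorem for $\mathrm{SL}_r$, the space $R_k$ is spanned by products of $2k$ brackets in which each $x_p$ occurs in exactly $k$ brackets. Such a product equals $\pm f_t$, where $t_p$ is the inclusion of the coordinates indexed by the brackets containing $x_p$. So the $f_t$ span $R_k$, and it suffices to prove $\psi(f_t)=0$ for general $t$.

For $i\le r$ choose a surjection $u_i\colon\mathbb C^{2k}\to\mathbb C^k$ with kernel $\operatorname{im}t_i$. As $t$ is general, we may normalize it so that $u_it_{r+i}=\mathrm{id}$. Eliminating the first $kr$ columns shows that $\bar f_t$ is a constant multiple of $\det(1+Y)$, where $Y$ has blocks $Y_{ii}=0$ and $Y_{ij}=z_{ij}u_it_{r+j}$ for $i\neq j$.

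Put $P_i=t_{r+i}u_i\in\operatorname{End}(\mathbb C^{2k})$, and expand $\det(1+Y)=\exp\operatorname{tr}\log(1+Y)$. The monomial $z_\sigma$ contains no shorter cycle, so it arises only from the term $(-1)^{r-1}\operatorname{tr}(Y^r)/r$. Its coefficient is
$$(-1)^{r-1}\operatorname{tr}\big(P_1P_{\sigma(2)}\cdots P_{\sigma(r)}\big).$$
Consequently $\psi(f_t)$ is a multiple of
$$\operatorname{tr}\Big(P_1\sum_\sigma\operatorname{sgn}(\sigma)P_{\sigma(2)}\cdots P_{\sigma(r)}\Big).$$
The inner sum is the standard polynomial of degree $r-1$. By the Amitsur–Levitzki theorem [AL], it vanishes on matrices of size $2k$ when $r-1\ge4k$. ∎

*Proof of Theorem B(2).* By Lemma 5.2 the kernel of $\psi$ is a proper subalgebra of $R$. By Lemma 5.3 it contains $R_k$ for all $k\le(r-1)/4$. ∎
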